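\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\newcommand{\amal}[1]{\ast_{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\cstar}{C^*}
\newcommand{\wstar}{W^*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Primitivity of Amalgams of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the full amalgamated free product of two separable unital
$\cstar$-algebras over a finite-dimensional subalgebra is primitive.
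It follows that $\bC^2 \ast \bC^2$ is the only non-trivial unital free product
of separable $\cstar$-algebras that is not primitive, and that a countable group
which splits over a finite subgroup has a primitive full $\cstar$-algebra exactly
when it is icc. We also prove that $\cstar(F_2\times F_2)$ is primitive.
\end{abstract}
\maketitle

\section{Introduction}
A $\cstar$-algebra is primitive if it has a faithful irreducible representation.
This is hard to check for a full amalgamated free product, which is given only by
a universal property. Here we settle the question for all amalgams of separable
unital $\cstar$-algebras over a finite-dimensional subalgebra.

The subject begins with Yoshizawa~\cite{Yoshizawa} and Choi~\cite{Choi}, who
proved that the full $\cstar$-algebra of a non-abelian free group is primitive.
Murphy~\cite{Murphy} gave further examples, and de la Harpe~\cite{Harpe} raised
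the problem of finding other non-amenable groups with this property. B\'edos and
Omland treated the modular group~\cite{BO1} and then free products of countable
amenable groups~\cite{BO2}; see~\cite{Omland} for a twisted version.
The closest results to ours are those of Dykema and Torres-Ayala. They showed
in~\cite{DT} that the unital free product of two separable, residually
finite-dimensional $\cstar$-algebras, both different from $\bC$, is primitive
unless both are $\bC^2$. For $A_1\amal{D}A_2$, Torres-Ayala~\cite{TA} found
sufficient conditions when $A_1$ and $A_2$ are finite-dimensional and have
faithful traces that agree on $D$.

We need neither traces nor finite-dimensional representations.
In Section~\ref{S:prim}, we prove that if $A_1$ and $A_2$ are separable and $D$ is
finite-dimensional, then $A=A_1\amal{D}A_2$ is primitive if and only if
\[ xAy\neq 0 \quad\text{for all non-zero } x,y\in A_1\cup A_2 \]
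and no minimal projection $d$ of $D$ has $dAd$ isomorphic to $C(\bT)$ or
$\bC^2\ast\bC^2$. Both conditions can be tested within $A_1$ and $A_2$, by means
of a directed graph with finitely many vertices.

A special case appears in the work of Donsig, Haataja, and Meakin~\cite{DHM}. They
regard matrix algebras as the $\cstar$-algebras of Brandt inverse semigroups, and
show that an amalgam over the algebra of all the idempotents is governed by a
graph, whose edges contribute free partial isometries. Most amalgams are not of
this kind. However, as we explain in Section~\ref{S:amal}, after passing to
$2\times 2$ matrices every amalgam over a finite-dimensional algebra has this form
on one side. The partial isometries can then be adjoined, and perturbed, one at a
time. Section~\ref{S:single} deals with a single partial isometry. The strategy of
perturbing a representation until it is irreducible comes from~\cite{Choi}
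and~\cite{DT}; we carry it out in the strong topology of an arbitrary infinite
factor.

Section~\ref{S:fd} shows that, in the setting of~\cite{TA}, a non-trivial center
is the only obstruction to primitivity. Section~\ref{S:ex} removes residual
finite-dimensionality from the theorem of~\cite{DT} and decides primitivity for
all countable groups that split over a finite subgroup. There we also prove that
maximal tensor products of primitive free products are primitive. This settles the
case of $F_2\times F_2$, which was left open by B\'edos and Omland
(see~\cite{BO1,Omland}). We finish with right-angled Artin groups.

We first fix notation and recall some standard facts. Given embeddings of a
$\cstar$-algebra $D$ into $A_1$ and $A_2$, the amalgam $A_1\amal{D}A_2$ is the
$\cstar$-algebra that is universal for pairs of $*$-homomorphisms of $A_1$ and
$A_2$ agreeing on $D$. Except in~\eqref{eq:half} below, the algebras and
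embeddings are unital, and $A_1\ast A_2$ means $A_1\amal{\bC}A_2$. All group
$\cstar$-algebras are full ones. A group is icc if every non-trivial conjugacy
class is infinite.

\subsection*{Inverse Semigroups}
The Brandt inverse semigroup $B_n$ consists of the matrix units of $M_n$ and zero.
For an inverse semigroup $S$ with zero, $E(S)$ is its semilattice of idempotents
and $\cstar_0(S)$ is the universal $\cstar$-algebra for zero-preserving
representations of $S$. We use only the $0$-direct union $S$ of finitely many
copies of $B_2$. For this $S$, the algebra $\cstar_0(S)$ is a direct sum of copies
of $M_2$, with diagonal $\cstar_0(E(S))$. Let $E$ be the set of non-zero
idempotents of $S$. For $e\in E$, let $\bar e$ be the other non-zero idempotent in
the same copy of $B_2$, and let $u_e$ be the matrix unit with $u_e=eu_e\bar e$.

\subsection*{$\cstar$-Algebras}
Ideals are closed and two-sided. A $\cstar$-algebra $A$ is prime if $xAy\ne0$ for
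all non-zero $x,y\in A$. Primitive algebras are prime, and separable prime
algebras are primitive~\cite{Dixmier}. To show that $xAy\neq0$, it suffices to
find an irreducible representation that annihilates neither $x$ nor $y$. A unital
prime algebra has trivial center, and its corners are prime. A corner $pAp$ is
prime if and only if the ideal generated by $p$ is prime, and an algebra with a
prime essential ideal is prime. A non-zero projection $p\in A$ is \emph{minimal}
if $pAp=\bC p$.

The algebra $\bC^2\ast\bC^2$ is the universal unital $\cstar$-algebra of two
projections. It consists of the continuous functions $[0,1]\to M_2$ that are
diagonal at the endpoints, and the two projections have rank one at every point.
In particular, it is not prime.

\subsection*{Factors}
All our factors have separable predual; see~\cite[Chapter~V]{Takesaki} for
background. We write $\wstar(X)$ for the von Neumann algebra generated by $X$.
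In an infinite factor $N$, every infinite projection is equivalent to $1$ and is
the sum of a sequence of infinite projections, which tend strongly to $0$.
For infinite projections $P,Q\in N$, put
\[ \sU(P,Q)=\{u\in N : u^*u=P,\ uu^*=Q\}. \]
The weak, strong, and strong-$*$ topologies agree on this set, and the unitary
group $\sU(1,1)$ is a Polish space. Thus $u_k\to u$ in $\sU(P,Q)$ provided that
there are projections $r_k\le P$ and $r_k'\le Q$ with
\begin{equation}\label{eq:conv}
r_k\to P,\quad r_k'\to Q \ \text{ strongly},\qquad \|r_k'(u_k-u)r_k\|\to0 .
\end{equation}

\section{Amalgams}\label{S:amal}

Let $S$ and $E$ be as above. Let $C$ be a separable unital $\cstar$-algebra and
let $p_e$, $e\in E$, be mutually orthogonal non-zero projections in $C$. These
give an embedding of $\cstar_0(E(S))$ in $C$, not necessarily unital, and we set
\begin{equation}\label{eq:half}
C[E]=C\amal{\cstar_0(E(S))}\cstar_0(S).
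\end{equation}
That is, $C[E]$ is universally generated by $C$ and partial isometries $u_e$ with
$u_eu_e^*=p_e$ and $u_e^*=u_{\bar e}$. It has the same unit as $C$. In a faithful
separable representation of $C$ of infinite multiplicity, all the $p_e$ have
infinite rank, so such partial isometries exist. Hence $C\subseteq C[E]$. If
$E'\subseteq E$ is closed under $e\mapsto\bar e$, then
$C[E]=(C[E'])[E\setminus E']$, and so $C[E']\subseteq C[E]$.

The next proposition is a variant of a matrix trick of Ueda~\cite{Ueda}.

\begin{prop}\label{prop:model}
Let $D$ be a finite-dimensional $\cstar$-algebra, and choose minimal projections
$d_1,\dots,d_m$, one from each simple summand. Let
$E=\{e_1,\bar e_1,\dots,e_m,\bar e_m\}$, and let $A_1$ and $A_2$ be separable
$\cstar$-algebras containing $D$ unitally.
\begin{enumerate}
\item If $C=A_1\oplus A_2$, $p_{e_i}=d_i\oplus0$, and $p_{\bar e_i}=0\oplus d_i$,
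then $C[E]\cong M_2(A_1\amal{D}A_2)$.
\item Let $\theta:D\to A_1$ be a unital embedding, and let $A$ be universally
generated by $A_1$ and a unitary $t$ with $t^*dt=\theta(d)$ for $d\in D$.
If $C=M_2(A_1)$, $p_{e_i}=d_i\oplus0$, and $p_{\bar e_i}=0\oplus\theta(d_i)$, then
$C[E]\cong M_2(A)$.
\end{enumerate}
In both cases the isomorphism restricts to the natural map on $C$.
\end{prop}

\begin{proof}
In (1), let $\theta$ denote the inclusion of $D$ in $A_2$. Choose matrix units
$d^i_{rs}$ for $D$ with $d^i_{11}=d_i$, and put
\[ U=\sum_{i,r}(d^i_{r1}\oplus0)\,u_{e_i}\,(0\oplus\theta(d^i_{1r})). \]
Then $UU^*=1\oplus0$, $U^*U=0\oplus1$, and $(d\oplus0)U=U(0\oplus\theta(d))$ for
$d\in D$. Conversely, each $U$ satisfying these relations arises from a unique
family, namely $u_{e_i}=(d_i\oplus0)U$. So $C[E]$ is universally generated by $C$
and such a $U$. The algebra $M_2(A_1\amal{D}A_2)$ has this universal property in
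(1), with $U=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and
$M_2(A)$ has it in (2), with
$U=\left(\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right)$.
\end{proof}

We now attach a graph to $C[E]$. For $e,f\in E$ with $f\ne\bar e$, let
$V(e,f)=p_{\bar e}Cp_f$. Let $V(e,\bar e)$ be a linear complement of
$\bC p_{\bar e}$ in $p_{\bar e}Cp_{\bar e}$. The directed graph $\Gamma$ has vertex
set $E$ and has $\dim V(e,f)$ arrows, possibly infinitely many, from $e$ to $f$.
There is an arrow $e\to f$ if and only if there is an arrow $\bar f\to\bar e$, and
there is an arrow $e\to\bar e$ if and only if $p_{\bar e}$ is not minimal in $C$.
We allow paths of length zero. In Proposition~\ref{prop:model}(1), the vertices
may be labelled $(i,k)$, with $1\le i\le m$ and $k=1,2$, so that there are
$\dim(d_iA_kd_j)-\delta_{ij}$ arrows from $(i,k)$ to $(j,3-k)$.

For $\gamma=(e_1,\dots,e_n)\in E^n$, $n\geq1$, form the algebraic tensor product
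\[ W_\gamma=Cp_{e_1}\otimes V(e_1,e_2)\otimes\dots\otimes V(e_{n-1},e_n)
   \otimes p_{\bar e_n}C. \]
The usual normal form for amalgams takes the following shape.

\begin{lemma}\label{lemma:words}
The linear map $\mu:C\oplus\bigoplus_\gamma W_\gamma\to C[E]$ that is the
inclusion on $C$ and sends $c_0\otimes\dots\otimes c_n\in W_\gamma$ to
$c_0u_{e_1}c_1\cdots u_{e_n}c_n$ is injective and has dense range.
\end{lemma}

\begin{proof}
Density follows from $u_e=p_eu_ep_{\bar e}$ and $u_ep_{\bar e}u_{\bar e}=p_e$.
Let $w$ have a non-zero component $w_\gamma$, where $\gamma=(e_1,\dots,e_n)$ and
$n\ge1$ is as large as possible. We must show that $\mu(w)\neq0$.

Represent $C$ faithfully on a separable space $\sH$. Consider functionals
$\omega_j(c)=\langle c\eta_j,\xi_j\rangle$, $0\le j\le n$, given by unit vectors
with $\xi_j\in p_{\bar e_j}\sH$ for $j>0$, $\eta_j\in p_{e_{j+1}}\sH$ for $j<n$,
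and $\xi_j\perp\eta_j$ for $0<j<n$. These separate the points of the corresponding
factors of $W_\gamma$, because an operator $c$ with $\langle c\eta,\xi\rangle=0$
whenever $\xi\perp\eta$ is a scalar. So we may choose them with
$(\omega_0\otimes\dots\otimes\omega_n)(w_\gamma)\ne0$.

Let $C$ act diagonally on $\bigoplus_{j\ge0}\sH$, and place $\xi_j$ and $\eta_j$
in the $j$th summand. Then $\eta_0,\xi_1,\eta_1,\dots,\eta_{n-1},\xi_n$ are
orthonormal. For $\lambda\in\bT^n$, extend this action to a representation
$\pi_\lambda$ of $C[E]$ by setting
\[ \pi_\lambda(u_{e_j})\xi_j=\lambda_j\eta_{j-1},\qquad
   \pi_\lambda(u_{\bar e_j})\eta_{j-1}=\bar\lambda_j\xi_j, \]
and defining the partial isometries independently of $\lambda$ on the orthogonal
complement of these $2n$ vectors. This is possible since each $p_e$ has infinite
rank there.

Consider the coefficient of $\lambda_1\cdots\lambda_n$ in the trigonometric
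polynomial $\langle\pi_\lambda(\mu(w))\eta_n,\xi_0\rangle$. A word with at most $n$
letters $u_e$ contributes only if it has exactly $n$, and each acts by one of the
transitions $\xi_j\mapsto\lambda_j\eta_{j-1}$. As $C$ preserves the summands, the
transitions occur in the order $j=n,\dots,1$. So the coefficient is
$(\omega_0\otimes\dots\otimes\omega_n)(w_\gamma)$, and $\mu(w)\neq0$.
\end{proof}

Call $x,y\in C$ \emph{linked} if either $xCy\ne0$, or there is a path in $\Gamma$
from some $e$ to some $f$ with $xCp_e\ne0$ and $p_{\bar f}Cy\ne0$.
A \emph{return path} for $e$ is a path of positive length that begins and ends in
$\{e,\bar e\}$ and does not otherwise visit this set; parallel arrows give
different paths. Call $e$ \emph{thin} if exactly one return path begins at $e$ and
exactly one begins at $\bar e$.

\begin{lemma}\label{lemma:graph}
Let $x,y\in C$, let $e\in E$, and let $B=C[E\setminus\{e,\bar e\}]$.
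\begin{enumerate}
\item $xC[E]y\ne0$ if and only if $x$ and $y$ are linked.
\item The vertex $e$ is thin if and only if either $p_e$ and $p_{\bar e}$ are
equivalent minimal projections of $B$, or $p_eBp_{\bar e}=0$ and
$p_eBp_e\cong p_{\bar e}Bp_{\bar e}\cong\bC^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Lemma~\ref{lemma:words}. That lemma, applied to $B$,
shows that for $f,f'\in\{e,\bar e\}$ the number of return paths from $f$ to $f'$
is $\dim(p_{\bar f}Bp_{f'})-\delta_{\bar f,f'}$. With $a=\dim p_eBp_{\bar e}$, it
follows that $e$ is thin exactly when
$\dim p_eBp_e+a=\dim p_{\bar e}Bp_{\bar e}+a=2$. The cases $a=1$ and $a=0$ are the
two alternatives in (2).
\end{proof}

\section{Amalgams with One Brandt Semigroup}\label{S:single}

Here we study $A=B[\{e,\bar e\}]$ for a separable unital $\cstar$-algebra $B$.
Write $P=p_{\bar e}$, $Q=p_e$, $R=P+Q$, and $u=u_e$, so that $u^*u=P$ and
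$uu^*=Q$. The gauge action $\alpha$ of $\bT$ on $A$ fixes $B$ and has
$\alpha_\lambda(u)=\lambda u$. Since $u=RuR$, the corner $RAR$ is generated by
$RBR$ and $u$. Using $u$, we have $RAR\cong M_2(QAQ)$, where $QAQ$ is generated by
\begin{equation}\label{eq:gens}
QBQ,\qquad uPBPu^*,\qquad\text{and}\qquad QBPu^*.
\end{equation}

\begin{lemma}\label{lemma:orth}
If $I$ is an ideal of $A$ with $QIQ=0$, then $I\subseteq B$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of $A$ generated by $Q$. It is the closed span of the words
involving $u$ or $u^*$. So $A=B+J$, and an approximate unit $(k_n)$ for the ideal
of $B$ generated by $R$ is an approximate unit for $J$. If $b+y\in I$, with
$b\in B$ and $y\in J$, then $(b+y)k_n=0$, as $IJ=0$. Thus $y=-\lim bk_n\in B$.
\end{proof}

\begin{lemma}\label{lemma:thin}
If $P$ and $Q$ are equivalent minimal projections of $B$, then $QAQ\cong C(\bT)$.
If $PBQ=0$ and $PBP\cong QBQ\cong\bC^2$, then $QAQ\cong\bC^2\ast\bC^2$. In both
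cases, each non-zero element of $RBR$ generates an essential ideal of $RAR$.
\end{lemma}

\begin{proof}
In the first case, \eqref{eq:gens} shows that $QAQ$ is generated by a unitary
$vu^*$, with $v\in QBP$, whose spectrum is $\bT$ because of the gauge action. Here
$RBR\cong M_2$, so each of its non-zero elements generates $RAR$ as an ideal.

In the second case, choose non-trivial projections $p\in PBP$ and $q\in QBQ$. Then
$QAQ$ is generated by $Q$, $q$, and $upu^*$. In a faithful separable representation
of $B$ of infinite multiplicity, we can choose $u$ to make $q$ and $upu^*$
unitarily equivalent to any given pair of projections of infinite rank and corank
on a separable space. So $QAQ\cong\bC^2\ast\bC^2$. An ideal of $RAR$ that meets
$RBR$ non-trivially contains one of $q$, $Q-q$, $upu^*$, $Q-upu^*$. It therefore
contains the essential ideal $C_0((0,1),M_2)$ of $QAQ$.
\end{proof}

When $P$ is minimal, $QAQ$ is a Cuntz-Pimsner algebra. The following uniqueness
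result uses the methods of Cuntz~\cite{Cuntz} and Katsura~\cite{Katsura}.

\begin{prop}\label{prop:minimal}
Suppose that one of $P$ and $Q$ is minimal in $B$, and that they are not
equivalent in $B$. Then $I\cap B\neq0$ for every non-zero ideal $I$ of $A$.
\end{prop}

\begin{proof}
We may assume that $P$ is minimal. By Lemma~\ref{lemma:orth}, it suffices to show
that each non-zero ideal $I$ of $QAQ$ meets $\sF_0=QBQ$ non-trivially. The space
$\sH=QBP$ is a Hilbert space, with $\eta^*\xi=\langle\xi,\eta\rangle P$. For
$\xi\in\sH$, put $T_\xi=\xi u^*$. Then, for $c\in\sF_0$,
\[ T_\eta^*T_\xi=\langle\xi,\eta\rangle Q,\qquad cT_\xi=T_{c\xi},\qquad
   T_\xi T_\eta^*=\xi\eta^*\in\sF_0 . \]
By~\eqref{eq:gens}, $QAQ$ is the closed span of the elements
\begin{equation}\label{eq:mono}
T_{\xi_1}\cdots T_{\xi_k}\,c\,T_{\eta_l}^*\cdots T_{\eta_1}^*,\qquad
k,l\ge0,\ c\in\sF_0 .
\end{equation}

Suppose first that $I$ is gauge invariant. Inductively, let $\sL_n$ be the closed
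span of the sets $T_\xi\sF_{n-1}T_\eta^*$ and let $\sF_n=\sF_0+\sL_n$. The $\sF_n$
are increasing $\cstar$-algebras, with dense union in the fixed point algebra. So
there is a least $n$ with $I\cap\sF_n\ne0$. Assume that $n\ge1$, and take a
non-zero positive element $c+y$ of $I$, with $c\in\sF_0$ and $y\in\sL_n$. Since
$T_\xi^*(c+y)T_\xi\in I\cap\sF_{n-1}=0$, we have $(c+y)T_\xi=0$ for all $\xi$.
The closed span of the $T_\xi T_\eta^*$ lies in $\sF_0$, and an approximate unit
$(k_j)$ for it is one for $\sL_n$. Thus $y=-\lim ck_j\in\sF_0$, a contradiction.
So $I\cap\sF_0\neq0$.

Let $Z=\{c\in\sF_0: c\sH=0\}$, an ideal of $\sF_0$. An ideal of $QAQ$ that contains
some $c\in\sF_0\setminus Z$ contains a non-zero $T_{c\xi}$, and hence contains $Q$.
Now let $I$ be any non-zero ideal.

Suppose that $Z\ne0$. By~\eqref{eq:mono}, $ZAZ\subseteq Z$. So if $I\cap\sF_0=0$,
then $IZ=0$. The annihilator of the ideal generated by $Z$ is then non-zero and
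gauge invariant, so it contains a non-zero $c\in\sF_0$. Clearly $c\notin Z$. Hence
the annihilator contains $Q$, which is absurd.

Finally, suppose that $Z=0$. Then every non-zero gauge invariant ideal contains
$Q$. The algebraic sum of the $\alpha_\lambda(I)$ is therefore dense in $QAQ$, and
so $Q=\sum_{j=1}^s\alpha_{\lambda_j}(a_j)$ for some $a_j\in I$. Also
$\dim\sH\ge2$, since $\sF_0$ acts faithfully on $\sH$ and $Q$ is not equivalent to
$P$. Choose a sequence $(\zeta_n)$, with values in a pair of orthonormal vectors,
that is not eventually periodic, and put $S_n=T_{\zeta_1}\cdots T_{\zeta_n}$.
For $a$ as in~\eqref{eq:mono} and $n$ large, $S_n^*aS_n$ is a fixed multiple of $Q$
if $k=l$, and is zero otherwise. So for each $a\in QAQ$, the sequence $S_n^*aS_n$
converges in norm to $\varphi(a)Q$, where $\varphi$ is a gauge invariant state.
Then $\sum_j\varphi(a_j)=1$ and each $\varphi(a_j)Q$ is in $I$, so $Q\in I$.
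\end{proof}

When neither projection is minimal, we perturb $u$. In the next three lemmas, $N$
is an infinite factor. The first is Halmos's unitary dilation.

\begin{lemma}\label{lemma:dilate}
Let $r\le P$ and $r'\le Q$ be projections in $N$, with $P-r$ and $Q-r'$ infinite.
For each contraction $x\in r'Nr$, there is $u\in\sU(P,Q)$ with $r'ur=x$.
\end{lemma}

\begin{proof}
Choose partial isometries $a$ and $b$ with $a^*a=r'$, $aa^*\le P-r$, $b^*b=r$, and
$bb^*\le Q-r'$, so that $P-r-aa^*$ and $Q-r'-bb^*$ are infinite. Then
\[ x+(r'-xx^*)^{1/2}a^*+b(r-x^*x)^{1/2}-bx^*a^* \]
is a partial isometry from $r+aa^*$ onto $r'+bb^*$. Add to it a partial isometry
between the two remaining projections.
\end{proof}

The device of storing elements as matrix entries, used next, is familiar from the
generator problem~\cite{Wogen}.

\begin{lemma}\label{lemma:partition}
Let $g_1,g_2,\dots$ be infinite projections in $N$ with sum $1$, and let $z\in N$
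be a projection with $z$ and $1-z$ infinite. Then the unitaries $w$ such that
$wzw^*$ and the $g_n$ generate $N$ are dense in $\sU(1,1)$.
\end{lemma}

\begin{proof}
Write $N_w=\wstar(wzw^*,g_1,g_2,\dots)$. Let $O$ be a non-empty strongly open
subset of the unit ball of $N$. The ball is second countable, so by Baire's
theorem it suffices to show that $\{w: N_w\cap O\ne\emptyset\}$ is open and dense.
Each $w$ gives a representation $\sigma_w$ of the universal $\cstar$-algebra
generated by one projection and a sequence of orthogonal projections. By
Kaplansky's density theorem, $N_w$ meets $O$ if and only if $\sigma_w(a)\in O$ for
some contraction $a$. As $w\mapsto\sigma_w(a)$ is strongly continuous, our set is
open.

For density, fix $T\in O$ and a unitary $w_0$. Let $G_k=g_1+\dots+g_k$, and choose
infinite projections $z_k\le z$ and $z_k'\le1-z$ tending strongly to $0$. Given
$k$, take $v_i\in\sU(g_{k+i},G_k)$ for $i=1,2$, and $y\in\sU(z_k,G_{k+2})$. Then
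$b=v_1+v_1^*Tv_2+v_2^*$ is a contraction, so $h=(2G_{k+2}+b+b^*)/4$ is a positive
contraction, and
\begin{equation}\label{eq:store}
G_k\,h\,g_{k+1}\,h\,g_{k+2}\,h\,G_k=\tfrac1{64}\,G_kTG_k .
\end{equation}
Define a contraction in $G_{k+2}N(1-z_k')$ by
\[ x=(1-k^{-1})\,G_kw_0(1-z_k-z_k')+k^{-1}h^{1/2}y . \]
Lemma~\ref{lemma:dilate} gives a unitary $w_k$ with $G_{k+2}w_k(1-z_k')=x$, and
$w_k\to w_0$ by~\eqref{eq:conv}. The algebra $N_{w_k}$ contains
\[ G_{k+2}w_kzw_k^*G_{k+2}=xzx^*=(1-k^{-1})^2G_kw_0(z-z_k)w_0^*G_k+k^{-2}h . \]
So it contains $G_khg_{k+1}$, $g_{k+1}hg_{k+2}$, and $g_{k+2}hG_k$.
By~\eqref{eq:store}, it contains $G_kTG_k$, which is in $O$ for large $k$.
\end{proof}

\begin{lemma}\label{lemma:angle}
Let $p_1,p_2,q_1,q_2$ be infinite projections in $N$ with sum $1$, and put
$P=p_1+p_2$ and $Q=q_1+q_2$. For a dense set of $u\in\sU(P,Q)$, the algebra
$\wstar(p_1,q_1,u)$ contains a sequence of infinite projections with sum $p_1$, an
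element of $\sU(p_1,p_2)$, and an element of $\sU(p_1,q_1)$.
\end{lemma}

\begin{proof}
First, the $u$ for which all four projections $p_i\wedge u^*q_ju$ are infinite form
a dense set. Indeed, given $u_0$, choose mutually orthogonal infinite projections
$a_{ij}\le p_i$, $b_{ij}\le q_j$, $a\le P$, and $b\le Q$, all strongly close to
$0$. Put $r=P-a-\sum a_{ij}$ and $r'=Q-b-\sum b_{ij}$. By Lemma~\ref{lemma:dilate},
there is a $u$ that carries each $a_{ij}$ onto $b_{ij}$ and $r+a$ onto $r'+b$, with
$r'ur=r'u_0r$. Now apply~\eqref{eq:conv}.

Fix such a $u$. For $s\in\sU(p_1,p_2)$ and self-adjoint $\theta\in p_1Np_1$, put
\[ v_1(\theta)=\cos\theta+s\sin\theta,\qquad v_2(\theta)=-\sin\theta+s\cos\theta, \]
using the functional calculus of $p_1Np_1$. These are partial isometries with
initial projection $p_1$, whose final projections sum to $P$. We can choose $s$ and
$0\le\theta\le\pi/2$ so that $v_j(\theta)v_j(\theta)^*=u^*q_ju$. On the complement
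of the four intersections, this is Halmos's description of two projections in
generic position~\cite{Halmos}, where $s$ and $\theta$ come from polar
decomposition and functional calculus and so lie in $N$. On $p_1\wedge u^*q_1u$,
take $\theta=0$ and let $s$ map onto $p_2\wedge u^*q_2u$. On $p_1\wedge u^*q_2u$,
take $\theta=\pi/2$ and let $s$ map onto $p_2\wedge u^*q_1u$. With
$t_j=uv_j(\theta)\in\sU(p_1,q_j)$, we have $u=t_1v_1(\theta)^*+t_2v_2(\theta)^*$.

Write $p_1$ as a sum of infinite projections $g_1,g_2,\dots$, and let
$G_k=g_1+\dots+g_k$. For $k\ge3$, set
\[ \theta_k=k^{-1}G_k+(1-2k^{-1})G_k\theta G_k+\sum_{n>k}n^{-1}g_n \]
and $u_k=t_1v_1(\theta_k)^*+t_2v_2(\theta_k)^*$. Then $\theta_k\to\theta$ strongly,
so $u_k\to u$ in $\sU(P,Q)$. We have
\[ q_1u_kp_1=t_1\cos\theta_k,\qquad q_1u_kp_2=t_1(\sin\theta_k)s^*. \]
Here $0\le\theta_k\le\pi/2$, and both $\cos\theta_k$ and $\sin\theta_k$ have
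support $p_1$. By polar decomposition, $\wstar(p_1,q_1,u_k)$ contains $t_1$,
$\theta_k$, and $s$. It also contains $G_k,g_{k+1},g_{k+2},\dots$, which are
spectral projections of $\theta_k$.
\end{proof}

\begin{prop}\label{prop:generate}
Let $M$ be a unital von Neumann subalgebra of an infinite factor $N$, all of whose
non-zero projections are infinite in $N$. Let $P,Q\in M$ be non-zero projections
with $P+Q=1$, neither minimal in $M$, and suppose that $\dim M\ge5$. Then
$\wstar(M,u)=N$ for a dense set of $u\in\sU(P,Q)$.
\end{prop}

\begin{proof}
Write $P=p_1+p_2$ and $Q=q_1+q_2$, using non-zero projections of $M$. As
$\dim M\ge5$, either one of these four is not minimal in $M$, or two of them are
equivalent in $M$. We may relabel them, and interchange $(P,Q,u)$ with $(Q,P,u^*)$.
So we may assume that $M$ contains one of the following:
\begin{enumerate}
\item[(a)] a projection $z\le p_1$ other than $0$ and $p_1$,
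\item[(b)] an element $v$ of $\sU(p_1,p_2)$, or
\item[(c)] an element $v$ of $\sU(p_1,q_1)$.
\end{enumerate}
It is enough to approximate those $u$ given by Lemma~\ref{lemma:angle}. Thus
$\wstar(p_1,q_1,u)$ contains infinite projections $g_1,g_2,\dots$ with sum $p_1$,
and elements $s\in\sU(p_1,p_2)$ and $t\in\sU(p_1,q_1)$. Put $z=v^*sg_1s^*v$ in case
(b) and $z=v^*tg_1t^*v$ in case (c). In all three cases, $z$ and $p_1-z$ are
infinite projections in $p_1Np_1$.

Let $w$ be a unitary in $p_1Np_1$ and let $\tilde w=w+1-p_1$. The automorphism
$x\mapsto\tilde w^*x\tilde w$ fixes $p_1$, $q_1$, $sg_1s^*$, and $tg_1t^*$, and
sends $u$ to $u\tilde w$. Hence $\wstar(M,u\tilde w)$ contains $z$, $sw$, and every
$w^*g_nw$. By Lemma~\ref{lemma:partition}, applied in $p_1Np_1$, there are $w$
arbitrarily close to $p_1$ such that $z$ and the $w^*g_nw$ generate $p_1Np_1$.
Together with $sw$ this corner generates $PNP$, and together with $u\tilde w$ the
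latter generates $N$.
\end{proof}

\begin{prop}\label{prop:prime}
If neither $P$ nor $Q$ is minimal in $B$ and $\dim RBR\ge5$, then $RAR$ is prime.
\end{prop}

\begin{proof}
Let $\pi$ be a faithful representation of $A$ of infinite multiplicity on a
separable space $\sH$. Apply Proposition~\ref{prop:generate} to the weak closure
$M$ of $\pi(RBR)$ in the factor $N$ of all bounded operators on $\pi(R)\sH$. We
obtain representations $\pi_k$ of $A$ that agree with $\pi$ on $B$, such that
$\pi_k(u)\to\pi(u)$ and $\pi_k(RAR)$ is irreducible on $\pi(R)\sH$. Then
$\pi_k(a)\to\pi(a)$ strongly for all $a\in A$. So given two non-zero elements of
$RAR$, some $\pi_k$ annihilates neither.
\end{proof}

\section{Primitive Amalgams}\label{S:prim}

We return to $A=C[E]$. A non-zero ideal of $A$ can intersect $C$ trivially, as
happens for free groups. The next lemma rules this out for the ideals we need.

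\begin{lemma}\label{lemma:ann}
Let $X\subseteq C$ and let $I=\{a\in A: aAX=0\}$. If $I\ne0$, then $I\cap C\ne0$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Fix $e\in E$ and
let $B=C[E\setminus\{e,\bar e\}]$. Then $A=B[\{e,\bar e\}]$, and we use the
notation of Section~\ref{S:single}.

Suppose that $I\cap B=0$. By Proposition~\ref{prop:minimal}, either $P$ and $Q$ are
equivalent minimal projections of $B$, or neither is minimal. By
Lemma~\ref{lemma:thin} and Proposition~\ref{prop:prime}, each non-zero element of
$RBR$ then generates an essential ideal of $RAR$. Also, $RIR\ne0$ by
Lemma~\ref{lemma:orth}. For $b\in B$ and $x\in X$, the element $Rbxx^*b^*R$ of
$RBR$ annihilates $RIR$, and so is zero. Thus $RBX=0$. As $u=RuR$, it follows that
$RAX=0$, so $R\in I$. This contradiction shows that $I\cap B\ne0$.

Now apply Lemma~\ref{lemma:graph}(1) to $B[\{e,\bar e\}]$. Let $X'$ consist of $X$
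and those $p_f$, $f\in\{e,\bar e\}$, for which the graph of this amalgam has a path
from $f$ to a vertex $g$ with $p_{\bar g}BX\neq0$. Then $X'\subseteq C$ and
$I\cap B=\{b\in B: bBX'=0\}$. By induction, $I\cap C\ne0$.
\end{proof}

\begin{thm}\label{thm:main}
The algebra $C[E]$ is primitive if and only if any two non-zero elements of $C$
are linked and $\Gamma$ has no thin vertex.
\end{thm}

\begin{proof}
Necessity follows from Lemmas~\ref{lemma:graph} and~\ref{lemma:thin}, as neither
$C(\bT)$ nor $\bC^2\ast\bC^2$ is prime. Conversely, assume the two conditions.
Since $A=C[E]$ is separable, we need only show that it is prime. For $e\in E$,
write $B_e=C[E\setminus\{e,\bar e\}]$.

Suppose that, for some $e$, neither $p_e$ nor $p_{\bar e}$ is minimal in $B_e$, and
put $R=p_e+p_{\bar e}$. As $e$ is not thin, $\dim RB_eR\ge5$. By
Proposition~\ref{prop:prime}, $R$ generates an ideal $J$ of $A$ that is a prime
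algebra. Every non-zero element of $C$ is linked to $R$, so Lemma~\ref{lemma:ann},
with $X=\{R\}$, shows that $J$ is essential. Hence $A$ is prime.

Otherwise, for every $e$, one of $p_e$ and $p_{\bar e}$ is minimal in $B_e$. They
are not equivalent in $B_e$, because $e$ is not thin. Both properties pass to each
subalgebra of $B_e$ containing $C$. So Proposition~\ref{prop:minimal} applies at
every step when we build $A$ from $C$ by adjoining the pairs $\{e,\bar e\}$ in
turn. It follows that each non-zero ideal of $A$ contains a non-zero element of
$C$. By Lemma~\ref{lemma:graph}(1), any two non-zero ideals have non-zero product.
\end{proof}

In the setting of Proposition~\ref{prop:model}(1), the corner of $C[E]$ cut by
$p_{e_i}$ or $p_{\bar e_i}$ is $d_i(A_1\amal{D}A_2)d_i$. So
Theorem~\ref{thm:main}, together with Lemmas~\ref{lemma:graph}
and~\ref{lemma:thin}, gives the criterion stated in the introduction.

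\begin{thm}\label{thm:amalgam}
Let $A_1$ and $A_2$ be separable unital $\cstar$-algebras with a common
finite-dimensional unital subalgebra $D$. Then $A=A_1\amal{D}A_2$ is primitive if
and only if
\begin{enumerate}
\item $xAy\ne0$ for all non-zero $x,y\in A_1\cup A_2$, and
\item there is no minimal projection $d$ of $D$ such that $dAd$ is isomorphic to
$C(\bT)$ or $\bC^2\ast\bC^2$.
\end{enumerate}
\end{thm}

\section{Amalgams of Finite-Dimensional Algebras}\label{S:fd}

Suppose that $A_1$ and $A_2$ are finite-dimensional. If $D$ is the diagonal of
both, then by~\cite{DHM} the amalgam is a direct sum of algebras
$M_k(\cstar(F_q))$. It is primitive exactly when there is one summand and $q\ne1$,
that is, when its center is trivial. The last description holds for all the
amalgams considered in~\cite{TA}.

\begin{thm}\label{thm:fd}
Let $A_1$ and $A_2$ be finite-dimensional, with faithful traces that agree on $D$.
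Then $A_1\amal{D}A_2$ is primitive if and only if its center is trivial.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:model}, we may consider $A=C[E]$, where $C$ is
finite-dimensional and has a faithful trace $\tau$ with
$\tau(p_e)=\tau(p_{\bar e})$ for all $e$. We assume that $A$ has trivial center and
verify the conditions of Theorem~\ref{thm:main}.

Suppose that some $p_e$ is minimal and $p_eCp_{\bar e}=0$. Write $C=M_n\oplus C'$,
with $p_e\in M_n$ and $p_{\bar e}\in C'$. By Lemma~\ref{lemma:words}, the corner of
$C[\{e,\bar e\}]$ cut by the unit of $C'$ is $C'$. So $C[\{e,\bar e\}]$ is the
corner of $M_{n+1}(C')$ cut by $1\oplus p_{\bar e}\oplus\dots\oplus p_{\bar e}$.
This is finite-dimensional and has a faithful trace extending $\tau$, so we may use
it in place of $C$ and delete $e$ and $\bar e$ from $E$. After finitely many such
steps, each minimal $p_e$ is equivalent in $C$ to a subprojection of $p_{\bar e}$,
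and hence, using $\tau$, to $p_{\bar e}$. In that case, call $e$ and $\bar e$
loops. If $e$ is not a loop, then neither $p_e$ nor $p_{\bar e}$ is minimal, and
$\Gamma$ has arrows $e\to\bar e\to e$.

Call two simple summands of $C$ adjacent if some $p_e+p_{\bar e}$ has a non-zero
component in both. A loop involves only one summand. The summands in a connected
component have units adding up to a central projection of $A$, so there is only
one component. If $e$ and $f$ are not loops and $p_{\bar e}$ and $p_f$ meet a common
summand, then there is an arrow $e\to f$. Hence there is a path in $\Gamma$ from
any non-loop to any other. Either $C$ is simple or each summand meets $p_e$ for
some non-loop $e$. In both cases, any two non-zero elements of $C$ are linked.

Suppose that $e$ is thin, and let $R=p_e+p_{\bar e}$. By Lemma~\ref{lemma:thin},
$RAR$ has non-trivial center. A full corner of $A$ has the same center as $A$, so
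$R$ misses some summand of $C$. By connectedness, there is a non-loop
$f\notin\{e,\bar e\}$ with $RCp_f\ne0$; say $p_{\bar e}Cp_f\neq0$. Then
\[ e\to f\to\bar f\to f\to\dots\to\bar f\to\bar e \]
gives infinitely many return paths for $e$, a contradiction.
\end{proof}

\begin{example}
The traces cannot be dropped from Theorem~\ref{thm:fd}. Let
$A_1=M_2\oplus\bC\oplus\bC$ and $A_2=M_2$. Let $D=\bC^2$ be the diagonal of $A_2$,
embedded in $A_1$ by $d_1=(e_{11},1,1)$ and $d_2=(e_{22},0,0)$. The full corner
$d_1(A_1\amal{D}A_2)d_1$ is universally generated by an isometry $T$ and two
projections with sum $1-TT^*$. By the Wold decomposition, it consists of the pairs
of elements of the Toeplitz algebra that have the same symbol. So the amalgam has
trivial center. It is not primitive, since the two one-dimensional summands of
$A_1$ are not linked.
\end{example}

\section{Examples}\label{S:ex}

We conclude with free products and with the $\cstar$-algebras of some groups.

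\subsection*{Free products}
Take $D=\bC$ in Proposition~\ref{prop:model}(1). Then
$M_2(A_1\ast A_2)=B[\{e,\bar e\}]$, where $B=A_1\oplus A_2$ and $P+Q=1$.
Proposition~\ref{prop:prime} gives the following extension of~\cite{DT}.

\begin{thm}\label{thm:free}
Let $A_1$ and $A_2$ be separable unital $\cstar$-algebras of dimension at least
two. Then $A_1\ast A_2$ is primitive unless $A_1\cong A_2\cong\bC^2$.
\end{thm}

\subsection*{Groups that split over a finite subgroup}
A group $G$ splits over a subgroup $F$ if either $G=G_1\amal{F}G_2$, with $F$
proper in both factors, or $G$ is an HNN extension of a group $G_1$ over $F$. By
Stallings's theorem~\cite{Stallings}, every finitely generated group with more than
one end splits over a finite subgroup.

\begin{thm}\label{thm:groups}
Let $G$ be a countable group that splits over a finite subgroup. Then $\cstar(G)$
is primitive if and only if $G$ is icc.
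\end{thm}

\begin{proof}
The sum over a non-trivial finite conjugacy class is a non-scalar central element,
so the condition is necessary. Let $G$ be icc. By Proposition~\ref{prop:model},
with $D=\bC F$, we have $M_2(\cstar(G))=C[E]$, where $C$ is
$\cstar(G_1)\oplus\cstar(G_2)$ or $M_2(\cstar(G_1))$. The regular representation
gives a representation $\lambda$ of $C[E]$ that generates a $\mathrm{II}_1$ factor,
and each $\lambda(p_e)$ is non-zero. Hence no corner $p_eC[E]p_e$ is of type~I, and
by Lemma~\ref{lemma:thin} there is no thin vertex. Moreover, by
Lemma~\ref{lemma:graph}, any two elements of $C\setminus\ker\lambda$ are linked.

Let $x\in C\cap\ker\lambda$ be non-zero. We find $e\in E$ such that $x$ is linked to
everything that $p_e$ is linked to. As being linked is a symmetric relation, this
will show that any two non-zero elements of $C$ are linked, and
Theorem~\ref{thm:main} will apply.

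We may assume that $x$ lies in the summand of $C$ belonging to one group $G_k$,
which must be infinite. The $p_e$ in this summand generate it as an ideal, so
$xCp_e\ne0$ for one of them. None of them is minimal, since the von Neumann algebra
of $G_k$ is diffuse. We claim that there is a path from $e$ to $\bar e$. This is
clear unless $p_{\bar e}$ is minimal. In that case $G$ is an amalgam whose other
factor $G_l$ is finite, and $p_{\bar e}=d_i\in\bC G_l$. Take $g\in G_l\setminus F$.
Some $d_i\,g\,d^j_{r1}$ is non-zero; it lies in $d_i(\bC G_l)d_j$ and is supported
outside $F$. So there is an arrow $e\to f$. As $p_{\bar f}$ lies in the summand of
$G_k$, it is not minimal, and $e\to f\to\bar f\to\bar e$ is the required path.

Now let $p_e$ be linked to $y$. If $p_eCy\ne0$, then the path from $e$ to $\bar e$
links $x$ to $y$. Otherwise, $p_e$ is linked to $y$ by a path starting at some $f'$
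with $p_eCp_{f'}\ne0$. Since $p_e$ is not minimal, there is an arrow
$\bar e\to f'$, and we can join the two paths.
\end{proof}

\subsection*{Tensor products}
Minimal tensor products of primitive algebras are primitive. This does not decide
the case of $\cstar(F_2\times F_2)$, because the maximal and minimal norms on
$\cstar(F_2)\otimes\cstar(F_2)$ differ~\cite{JNVWY,Kirchberg}. Here we need
Proposition~\ref{prop:generate} for factors that are not of type~I.

\begin{thm}\label{thm:tensor}
The maximal tensor product of finitely many primitive free products, as in
Theorem~\ref{thm:free}, is primitive. In particular, $\cstar(F_2\times F_2)$ is
primitive.
\end{thm}

\begin{proof}
Passing to $2\times2$ matrices, we may take the tensor factors to be
$\sA_i=B_i[\{e,\bar e\}]$, $1\le i\le m$, where $P+Q=1$, neither projection is
minimal in $B_i$, and $\dim B_i\ge5$. Let $x_1$ and $x_2$ be non-zero elements of
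the maximal tensor product. Choose irreducible representations $\pi_l$ on $\sH_l$,
$l=1,2$, with $\pi_l(x_l)\ne0$. For fixed $l$, the algebras
$M_{l,i}=\pi_l(\sA_i)''$ commute with each other and together act irreducibly, so
they are factors.

Let $\sigma_i$ be a faithful unital representation of $\sA_i$ on a separable space
$\sL_i$, and let $\sK_i=(\bC\oplus\bC\oplus\sL_i)\otimes\ell^2$. The infinite
factors
\[ N_i=M_{1,i}\mathbin{\bar\otimes}M_{2,i}\mathbin{\bar\otimes}B(\sK_i) \]
act on $\sH_1\otimes\sH_2\otimes\sK_1\otimes\dots\otimes\sK_m$, where they commute
with each other and together act irreducibly. Define $\rho_i:\sA_i\to N_i$ by
\[ \rho_i(a)=\bigl(\pi_1(a)\oplus\pi_2(a)\oplus\sigma_i(a)\bigr)\otimes1_{\ell^2}, \]
where the direct sum refers to $\bC\oplus\bC\oplus\sL_i$ and $\pi_l(a)$ acts on
$\sH_l$. The product $\rho$ of the $\rho_i$ contains both $\pi_1$ and $\pi_2$, so
it annihilates neither $x_1$ nor $x_2$.

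Proposition~\ref{prop:generate} applies to $\rho_i(B_i)''\subseteq N_i$. So
$\rho_i$ is a pointwise strong limit of homomorphisms $\rho_{i,k}:\sA_i\to N_i$
whose ranges generate $N_i$. For each $k$, the product of the $\rho_{i,k}$ is an
irreducible representation of the maximal tensor product. These converge pointwise
strongly to $\rho$, and so one of them annihilates neither $x_1$ nor $x_2$.
\end{proof}

\subsection*{Right-angled Artin groups}
For these groups, the perturbation in the last proof can be written down
explicitly. Let $\Lambda$ be a finite simple graph, and let $G_\Lambda$ be the
group generated by its vertices, subject to $vw=wv$ whenever $v$ and $w$ are
\emph{not} adjacent.

\begin{thm}\label{thm:raag}
The algebra $\cstar(G_\Lambda)$ is primitive if and only if $\Lambda$ has no
isolated vertex.
\end{thm}

\begin{proof}
An isolated vertex is central, so suppose that there is none. Given non-zero
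$x_1,x_2\in\cstar(G_\Lambda)$, choose irreducible representations $\pi_l$ on
$\sH_l$ with $\pi_l(x_l)\ne0$, and let both act on $\sH=\sH_1\otimes\sH_2$. Let
$\sK$ be a tensor product of copies of $\bC^2$, one for each edge.

Fix $0<t<1$. For each edge, assign the two coordinate projections of its copy of
$\bC^2$ to one endpoint, and their conjugates under rotation through the angle $t$
to the other. For a vertex $v$ and a function $\sigma$ from the edges at $v$ to
$\{1,2\}$, let $f_{v,\sigma}$ be the product of the projections assigned to $v$
that $\sigma$ selects. For each $v$, choose Borel injections
$\phi_{v,\sigma}:\bT\to\bT$ with disjoint ranges, each uniformly within $t$ of the
identity. Define unitaries on $\sH\otimes\sK$ by
\[ \rho_t(v)=\sum_\sigma\phi_{v,\sigma}\bigl(\pi_{\max\sigma}(v)\bigr)
   \otimes f_{v,\sigma}. \]
Distinct non-adjacent vertices use different tensor factors of $\sK$, so $\rho_t$
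is a representation of $G_\Lambda$.

A Borel injection has Borel range and Borel inverse. So by functional calculus,
$\rho_t(G_\Lambda)''$ contains each $1\otimes f_{v,\sigma}$ and each
$\pi_{\max\sigma}(v)\otimes f_{v,\sigma}$. The former generate $1\otimes B(\sK)$.
Since $v$ is not isolated, $\max\sigma$ takes both values, and so the latter then
give $\pi_1(v)\otimes1$ and $\pi_2(v)\otimes1$. Thus $\rho_t$ is irreducible. As
$t\to0$, it converges pointwise in norm to a representation containing $\pi_1$ and
$\pi_2$. So for small $t$, it annihilates neither $x_1$ nor $x_2$.
\end{proof}

\end{document}
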